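\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\newtheorem{notation}{Notation}

\def\Aut{\operatorname{Aut}}
\def\Sol{\operatorname{Sol}}
\def\wt{\operatorname{wt}}
\def\spr{\operatorname{sp}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cR{{\mathcal R}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}

\begin{document}
\title{Orbit equivalence inside a weak equivalence class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the actions weakly equivalent to a given essentially free, strongly ergodic action of a countable group cannot be classified up to orbit-equivalence by countable structures. In particular, every countable non-amenable group has continuum many pairwise non-orbit-equivalent actions that are weakly equivalent to its Bernoulli shift. They can be chosen to be inverse limits of Bernoulli shifts.
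\end{abstract}

\section{Introduction}

This paper concerns how much the weak equivalence class of a group action says about its orbit structure. We begin with notation and then describe what is known.

Throughout, $G$ is a countably infinite group and all actions of $G$ preserve a probability measure. Fix a standard non-atomic probability space $(X,\mu)$ and let $A(G,X,\mu)$ be the Polish space of actions of $G$ on it \cite{Ke10}. An action is {\em essentially free} if almost every stabilizer is trivial. It is {\em strongly ergodic} if $\mu(A_n)(1-\mu(A_n))\to 0$ whenever $\mu(gA_n\vartriangle A_n)\to 0$ for all $g\in G$.

The {\em Bernoulli shift} with base $(B,\kappa)$ is the action on $(B^G,\kappa^G)$ given by $(h\xi)(g)=\xi(gh)$. We write $\beta$ for the Bernoulli shift whose base is $[0,1]$ with Lebesgue measure $\lambda$. An action is an {\em inverse limit of copies of $c$} if its sigma-algebra is generated by an increasing sequence of invariant sub-sigma-algebras, each of which defines a factor conjugate to $c$.

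An equivalence relation on a set $W\subset A(G,X,\mu)$ is {\em classifiable by countable structures} if there is a Borel map from $W$ to the space of countable models of a countable language such that two actions are equivalent exactly when their images are isomorphic.

\subsubsection{Weak equivalence}

Following Kechris \cite{Ke10}, an action $a$ is {\em weakly contained} in $b$ if for every finite partition $\{P_i\}$, finite $F\subset G$ and $\epsilon>0$ there is a partition $\{Q_i\}$ such that
$$|\mu(P_i\cap a(g)P_j)-\mu(Q_i\cap b(g)Q_j)|<\epsilon$$
for all $i,j$ and all $g\in F$. Two actions are {\em weakly equivalent} if each is weakly contained in the other. Let $[a]_W\subset A(G,X,\mu)$ denote the weak equivalence class of $a$. We refer to \cite{BK20} for a survey.

Ab\'ert and Weiss proved that every essentially free action weakly contains $\beta$ \cite{AW13}. So $[\beta]_W$ is the least class of essentially free actions. Ab\'ert and Elek asked whether a weak equivalence class can consist of a single conjugacy class \cite[Question 6.1]{AE11}. Tucker-Drob showed that this never happens for essentially free $a$. In fact, conjugacy, weak isomorphism and unitary equivalence on $[a]_W$ are not classifiable by countable structures \cite[Theorem 1.7]{TD15}.

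\subsubsection{Orbit-equivalence}

Two actions are {\em orbit-equivalent} if some isomorphism of the underlying measure spaces identifies their orbit relations. They are {\em stably orbit-equivalent} if their orbit relations, each restricted to a Borel set meeting almost every orbit, are identified by a measure-class-preserving bijection.

An amenable group has only one essentially free ergodic action up to orbit-equivalence \cite{OW80}. Epstein proved that a non-amenable group has continuum many \cite{Ep07}, building on \cite{GP05, Io11, GL09}. These actions cannot be classified by countable structures \cite{IKT09}. The examples are built from the action of $SL_2(\Z)$ on the torus, and the construction does not allow one to prescribe their weak equivalence class.

This leaves the orbit-equivalence version of the Ab\'ert--Elek question. Can $[a]_W$ lie in a single orbit-equivalence class? If not, does Tucker-Drob's theorem hold for orbit-equivalence? The first question is really about strongly ergodic actions (see Remark \ref{rem:nonstrong}), and the basic case is $a=\beta$.

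There are answers for groups with rigidity properties. If $G$ has property (T) then an orbit-equivalence class of essentially free ergodic actions contains only countably many conjugacy classes \cite{Hj05}, so one can apply \cite{TD15}. If $G$ has an infinite normal subgroup with relative property (T) then Popa's quotients of Bernoulli shifts give continuum many orbit-equivalence classes in $[\beta]_W$ \cite{Po06}.

For non-abelian free groups the evidence pointed the other way. All nontrivial Bernoulli shifts over such a group are orbit-equivalent \cite{Bo11}. In finite rank, Popa's quotients are again Bernoulli \cite{MRV13} and essentially free properly ergodic Markov chains are orbit-equivalent to $\beta$ \cite{Bo17}. An inverse limit of Bernoulli shifts need not be conjugate to a Bernoulli shift \cite[\S 5.4]{Bo20}. However, we know of no earlier proof that $[\beta]_W$ meets even two orbit-equivalence classes when $G$ is free.

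\subsubsection{Results}

We answer both questions for all essentially free strongly ergodic actions of all groups.

\begin{thm}\label{thm:main}
Let $a\in A(G,X,\mu)$ be essentially free. Assume that either
\begin{enumerate}
\item $a$ is strongly ergodic, or
\item $G$ has an infinite subgroup with property (T).
\end{enumerate}
Then $[a]_W$ contains continuum many essentially free actions, ergodic if $a$ is, no two of which are stably orbit-equivalent. Moreover, neither orbit-equivalence nor stable orbit-equivalence on $[a]_W$ is classifiable by countable structures.
\end{thm}

For the class of the Bernoulli shift we can be more specific.

\begin{thm}\label{thm:bernoulli}
Every countable non-amenable group has continuum many inverse limits of Bernoulli shifts, no two of which are stably orbit-equivalent. Neither orbit-equivalence nor stable orbit-equivalence of such inverse limits is classifiable by countable structures.
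\end{thm}

Both theorems come from one construction. Two definitions are needed to state it. Recall that the {\em full group} $[a]$ consists of all $T\in\Aut(X,\mu)$ such that $Tx\in a(G)x$ for a.e. $x$.

\begin{defn}\label{defn:expanding}
An action $a\in A(G,X,\mu)$ is {\em expanding} if there are $S_1,\ldots,S_n\in[a]$ and $C>0$ such that almost every orbit of $\Lambda=\langle S_1,\ldots,S_n\rangle$ is infinite and
$$\|f-E_\Lambda f\|_2^2\le C\sum_{i=1}^n\|f\circ S_i-f\|_2^2\qquad\forall f\in L^2(X,\mu).$$
Here $E_\Lambda$ is the orthogonal projection onto the $\Lambda$-invariant functions.
\end{defn}

\begin{defn}
Let $\cR$ be a countable Borel equivalence relation on a standard sigma-finite measure space $(V,\eta)$. An action of $G$ on $(Z,m)$ {\em almost embeds} into $\cR$ if for every finite $F\subset G$ and $\epsilon>0$ there is a Borel injection $\psi$ from a conull Borel subset of $Z$ into $V$ such that $\psi_*m\ll\eta$ and
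$$m(\{z:~(\psi(gz),\psi(z))\in\cR\ \textrm{ for all } g\in F\})>1-\epsilon.$$
\end{defn}

\begin{thm}\label{thm:family}
Let $a\in A(G,X,\mu)$ be essentially free and expanding. There are a Borel map $t\mapsto b_t$ from $\R^\N$ to $A(G,X,\mu)$ and a set $\Theta\subset\R^\N$ of cardinality continuum with the following properties.
\begin{enumerate}
\item Each $b_t$ is an inverse limit of copies of $a\times\beta$.
\item If $t-t'\in\ell^1$ then $b_t$ and $b_{t'}$ are conjugate.
\item For every $(V,\eta,\cR)$ as above, the set of $t$ such that $b_t$ almost embeds into $\cR$ is meager and has countable intersection with $\Theta$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:bernoulli}]
Let $a$ be as in Theorem \ref{thm:main}. If $a$ is strongly ergodic then there are $S_1,\ldots,S_n\in[a]$ satisfying the inequality of Definition \ref{defn:expanding} with $\int f\,d\mu$ in place of $E_\Lambda f$. This goes back to Schmidt; we use the formulation in \cite[Theorem A]{HMV19}. The inequality forces $\Lambda$ to be ergodic, so $a$ is expanding. In the second case $a$ is also expanding: take the $S_i$ to be generators of the subgroup with property (T). So Theorem \ref{thm:family} applies.

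By (1), $b_t$ has $a$ as a factor, is essentially free, and is ergodic if $a$ is. Tucker-Drob proved that $a\times\beta$ is weakly equivalent to $a$ whenever $a$ is essentially free \cite[Corollary 1.6]{TD15}. Every finite partition for $b_t$ can be approximated inside a factor conjugate to $a\times\beta$. Hence $b_t\in[a]_W$.

Suppose $b_t$ is stably orbit-equivalent to $b\in A(G,X,\mu)$ through a bijection $\phi$. Enumerate $G=\{g_n\}_{n\in\N}$ and let $n(x)$ be least such that $b_t(g_{n(x)})x$ lies in the domain of $\phi$. The injection
$$x\mapsto \big(\phi(b_t(g_{n(x)})x),\,n(x)\big)$$
shows that $b_t$ almost embeds into the product of the orbit relation of $b$ with the full relation on $\N$. By (3), the preimage of any stable orbit-equivalence class under $t\mapsto b_t$ is therefore meager and meets $\Theta$ in a countable set. In particular, continuum many classes occur.

Next we use Hjorth's turbulence theorem for the translation action of $\ell^1$ on $\R^\N$ \cite[Chapter 3]{Hj00}. It says that a Borel map from $\R^\N$ to countable structures which sends each coset of $\ell^1$ into one isomorphism class must send a comeager set into one isomorphism class. Suppose orbit-equivalence or stable orbit-equivalence were classifiable on a set containing all the $b_t$. By (2), comeagerly many $b_t$ would be equivalent, contradicting the previous paragraph. This proves Theorem \ref{thm:main}.

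For Theorem \ref{thm:bernoulli}, take $a$ conjugate to $\beta$. It is strongly ergodic because $G$ is non-amenable \cite{KT08}, and $a\times\beta$ is conjugate to $\beta$.
\end{proof}

\begin{remark}\label{rem:nonstrong}
An ergodic action that is not strongly ergodic is weakly equivalent to its product with any trivial action \cite[Theorem 3]{AW13}. Products with two-point spaces of varying weights then give continuum many orbit-equivalence classes of non-ergodic actions. Together with Theorem \ref{thm:main}, this shows that $[a]_W$ meets continuum many orbit-equivalence classes for {\em every} essentially free ergodic $a$.
\end{remark}

\begin{remark}
Inverse limits of Bernoulli shifts are mixing. So Theorem \ref{thm:bernoulli} contains the results of \cite{Ep07} and \cite{IKT09} quoted above. Its proof uses neither relative property (T) nor the Gaboriau--Lyons theorem \cite{GL09}.
\end{remark}

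\begin{remark}
Aaserud and Popa call two actions approximately orbit-equivalent if a sequence of measure space isomorphisms asymptotically intertwines their orbit relations \cite{AP18}. In that case each action almost embeds into the orbit relation of the other. So Theorems \ref{thm:main} and \ref{thm:bernoulli} hold for this equivalence relation too, with the same proof.
\end{remark}

\begin{question}
Does the conclusion of Theorem \ref{thm:main} hold for every essentially free ergodic action of a non-amenable group? Our argument requires $[a]_W$ to contain an expanding action.
\end{question}

\begin{question}
Does Theorem \ref{thm:bernoulli} hold for isomorphism of the crossed product factors? For non-elementary hyperbolic groups it does, by uniqueness of Cartan subalgebras \cite{PV14}.
\end{question}

\subsection{A special case}

The central estimate is easiest to see in the following form. Let $G$ be non-amenable. By Kesten's criterion there are $g_1,\ldots,g_D\in G$, with $4\mid D$, whose average has norm at most $1/32$ in the regular representation. The same bound then holds on the mean-zero functions of any Bernoulli shift. Let $K$ be a finite field and $L$ a $(D/4)\times D$ matrix over $K$ whose square submatrices are all invertible. For a $K^D$-valued function $w$ on a $G$-space, set
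$$Hw(z)=\Big(L\,\big(w_i(z)\big)_{i\le D},\ L\,\big(w_i(g_i^{-1}z)\big)_{i\le D}\Big)\in K^{D/2}.$$
Although $H$ halves the number of coordinates, on a Bernoulli shift it is injective up to constants.

\begin{thm}\label{thm:easy}
If $w:[0,1]^G\to K^D$ is measurable and $Hw=0$ a.e., then $w$ is a.e. constant.
\end{thm}

\begin{proof}
Let $\xi$ have law $\lambda^G$ and obtain $\xi'$ from it by resampling each coordinate independently with probability $s$. Let $\varphi(s)$ be the expected fraction of nonzero coordinates of $w(\xi)-w(\xi')$. The pair $(\xi,\xi')$ is again a Bernoulli shift and $H$ annihilates this difference. By Lemma \ref{lem:code} below, $\varphi(s)\notin(0,2^{-9}]$. But $\varphi(0)=0$ and $\varphi$ is continuous (see the proof of Lemma \ref{lem:spread}). So $\varphi(1)=0$, which means that $w$ is constant.
\end{proof}

To prove Theorem \ref{thm:family} we will build observables $U_0,U_1,\ldots$ with values in $K^D$ such that $HU_{j+1}$ is the first half of $U_j$. The last coordinate of $U_j$ is a biased coin whose bias depends on $t$. A stable version of Theorem \ref{thm:easy} shows that approximate knowledge of $U_0$ and of the maps $g_i$ controls all of these biases, with an error that does not grow with $j$. Inside a fixed equivalence relation the possible choices of $U_0$ and the $g_i$ form a separable space, so few parameters can occur.

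Several ideas here are borrowed. The map $H$ is the parity check of an expander code in the sense of Tanner and Sipser--Spielman \cite{Ta81, SS96}. Bartholdi used linear maps that reduce the number of coordinates, yet are injective on finitely supported configurations, to characterize non-amenability \cite{Ba19}. The interpolation above is the overlap gap argument of Gamarnik and Sudan \cite{GS17}. Connectedness of model spaces, and its failure for parity-check codes, were used to study conjugacy in \cite{Au16, ABS23}. The separability argument follows the pattern of \cite{Hj05, GP05}, which originates in work of Connes and Popa.

\section{Spectral gap}\label{sec:gap}

For the rest of the paper, fix an essentially free expanding action $a$. We realize it as a free Borel action on $X$ and write $gx$ for $a(g)x$. Invariant null subsets of $X$ will be discarded when convenient. Set
$$\rho=2^{-5},\qquad\delta=2^{-9},\qquad \N=\{0,1,2,\ldots\}.$$

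\begin{notation}
Each $T\in[a]$ has the form $Tx=\gamma_T(x)x$ for a unique map $\gamma_T:X\to G$. If $Z$ is a Borel $G$-space with an equivariant Borel map $\pi:Z\to X$, we also write $T$ for the lift $z\mapsto\gamma_T(\pi z)z$. Since $\pi$ is injective on orbits, the lift permutes each $G$-orbit.
\end{notation}

\begin{lem}\label{lem:gap}
There are elements $T_1,\ldots,T_D\in[a]$, with $4\mid D$, and a decomposition $\mu=\int\nu\,d\omega(\nu)$ into probability measures invariant under all the $T_i$, such that the operator $Mf=D^{-1}\sum_i f\circ T_i$ has the following properties.
\begin{enumerate}
\item For a.e. $x$, the norm of $M$ on $\ell^2(Gx)$ is at most $\rho$.
\item For $\omega$-a.e. $\nu$ and every standard probability space $(B,\kappa)$, the norm of $M$ on the mean-zero functions in $L^2(X\times B^G,\nu\times\kappa^G)$ is at most $\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
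Let $S_1,\ldots,S_n$ and $\Lambda$ be as in Definition \ref{defn:expanding} and put
$$Pf=\frac12 f+\frac1{4n}\sum_{i=1}^n\big(f\circ S_i+f\circ S_i^{-1}\big).$$
This is an average over a list of $4n$ elements of $\Lambda$. It is positive semidefinite and $\langle f-Pf,f\rangle=(4n)^{-1}\sum_i\|f\circ S_i-f\|_2^2$. Hence $\|P-E_\Lambda\|<1$. Choose $r\ge1$ with $\|P^r-E_\Lambda\|\le\rho$. Let $T_1,\ldots,T_D$ be the $D=(4n)^r$ products of length $r$ from the list, so that $M=P^r$.

Let $\mu=\int\nu\,d\omega(\nu)$ be the ergodic decomposition for $\Lambda$. The operator $M-E_\Lambda$ is decomposable with respect to it. So for a.e. $\nu$, the norm of $M$ on the mean-zero functions in $L^2(\nu)$ is at most $\rho$. Also a.e. $\nu$ is non-atomic, because the $\Lambda$-orbits are infinite.

To prove (1), let $r_l(x)$ be the fraction of words of length $l$ in $T_1,\ldots,T_D$ that fix $x$. For $\nu$ as above and any Borel set $A$,
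$$\int_A r_l\,d\nu\le\langle M^l1_A,1_A\rangle_{L^2(\nu)}\le\nu(A)^2+\rho^l\nu(A).$$
Applying this to sets of small positive measure gives $r_l\le\rho^l$ $\nu$-a.e. Therefore, for $\mu$-a.e. $x$, we have $\langle M^l1_{\{y\}},1_{\{y\}}\rangle\le\rho^l$ in $\ell^2(Gx)$ for all $l$ and all $y\in Gx$. Since $M$ is self-adjoint on $\ell^2(Gx)$, the spectral measure of each $1_{\{y\}}$ is supported in $[-\rho,\rho]$. These vectors span a dense subspace, so (1) follows.

For (2) it suffices to treat $(B,\kappa)=([0,1],\lambda)$, since every other base is a quotient of this one. The mean-zero subspace $L^2_0(\lambda^G)$ has an orthonormal basis of product functions which $G$ permutes with finite stabilizers. So it embeds into a multiple of the regular representation. That is, there are a Hilbert space $\cH$ and a linear isometry $J:L^2_0(\lambda^G)\to\ell^2(G;\cH)$ with $J(f\circ h)(g)=Jf(gh^{-1})$.

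Let $F\in L^2(\mu\times\lambda^G)$ be orthogonal to $L^2(X,\mu)$. Define a function on the orbit relation by $\widehat F(x,gx)=J(F(x,\cdot))(g)$. Then $\widehat{F\circ T}(x,y)=\widehat F(Tx,y)$ for $T\in[a]$. By invariance of $\mu$,
$$\|F\|_2^2=\int\sum_{y\in Gx}\|\widehat F(x,y)\|^2\,d\mu(x)=\int\sum_{x\in Gy}\|\widehat F(x,y)\|^2\,d\mu(y).$$
Applying (1) in the variable $x$ gives $\|MF\|_2\le\rho\|F\|_2$.

Now $M$ preserves both $L^2(X,\mu)$ and its orthogonal complement. Extending $E_\Lambda$ by zero on the complement, we obtain $\|M-E_\Lambda\|\le\rho$ on $L^2(\mu\times\lambda^G)$. Decomposing this operator over $\omega$ proves (2).
\end{proof}

We fix these $T_i$ and $\omega$, and assume that (1) holds for every $x\in X$. A measure $\nu$ satisfying (2) will be called {\em good}.

\section{An expander code}\label{sec:code}

In this section we study the map $H$. Roughly speaking, it enlarges every small error, and yet it is surjective on each orbit.

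Let $k=D/4$ and let $K$ be a finite field with at least $2D$ elements. Choose distinct elements $\alpha_1,\ldots,\alpha_k,\alpha'_1,\ldots,\alpha'_D\in K$ and let $L$ be the $k\times D$ matrix with entries $(\alpha_l-\alpha'_i)^{-1}$. By Cauchy's determinant formula, every square submatrix of $L$ is invertible. Write $|v|$ for the number of nonzero coordinates of a vector $v$. Then
\begin{eqnarray}
|v|+|Lv|&\ge&k+1\qquad\quad\ \ \textrm{for all nonzero } v\in K^D,\label{eqn:L1}\\
|cL|&\ge&D-k+1\quad\textrm{for all nonzero row vectors } c\in K^k.\label{eqn:L2}
\end{eqnarray}
Indeed, if $0<|v|\le k$ then $Lv$ cannot vanish in $|v|$ coordinates, and $cL$ cannot vanish in $k$ coordinates.

Let $Z$ be any set on which $T_1,\ldots,T_D$ act as bijections. For $w:Z\to K^D$ define
$$w^*(z)=\big(w_i(T_i^{-1}z)\big)_{i\le D},\qquad Hw(z)=\big(Lw(z),Lw^*(z)\big)\in K^{D/2}.$$
The map $H$ is $K$-linear. If $Z$ carries a probability measure $m$, the {\em weight} of a measurable map $f:Z\to K^n$ is $\wt(f)=D^{-1}\int|f(z)|\,dm(z)$. The normalization is by $D$ whatever $n$ is.

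\begin{lem}\label{lem:code}
Suppose the $T_i$ preserve $m$ and $M$ has norm at most $\rho$ on the mean-zero functions in $L^2(Z,m)$. If $w:Z\to K^D$ satisfies $\wt(w)\le\delta$, then $\wt(Hw)\ge2\wt(w)$.
\end{lem}

\begin{proof}
Put $s=\wt(w)=\wt(w^*)$ and assume $s>0$. Let $A=\{w\ne0\}$, $A^*=\{w^*\ne0\}$ and $\sigma=(m(A)+m(A^*))/2$. If $w_i(z)\ne0$ then $z\in A$ and $T_iz\in A^*$. Hence
$$s\le\langle 1_A,M1_{A^*}\rangle\le m(A)m(A^*)+\rho\sqrt{m(A)m(A^*)}\le\sigma^2+\rho\sigma.$$
If $\sigma<16s$, this would give $s<256s^2+s/2\le s$. So $\sigma\ge16s$.

By Markov's inequality, $|w(z)|>D/8$ on a set of measure at most $8s$. At all other points of $A$ we have $|Lw(z)|\ge D/8$ by (\ref{eqn:L1}). The same applies to $w^*$ and $A^*$. Therefore
$$\wt(Hw)\ge\tfrac18\big(m(A)-8s\big)+\tfrac18\big(m(A^*)-8s\big)=\sigma/4-2s\ge2s.$$
\end{proof}

\begin{lem}\label{lem:onto}
Let $x\in X$. For any maps $f:Gx\to K^{D/2}$ and $y:Gx\to K$ there exists $w:Gx\to K^D$ with $Hw=f$ and $w_D=y$.
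\end{lem}

\begin{proof}
By linearity we may take $y=0$. The image of $\{w:~w_D=0\}$ under $H$ is a compact linear subspace of $(K^{D/2})^{Gx}$. If it is proper then so is its projection to some finite set of coordinates. In that case there are finitely supported maps $c,c':Gx\to K^k$, not both zero, such that
$$\sum_{z\in Gx}\big(c(z)Lw(z)+c'(z)Lw^*(z)\big)=0$$
whenever $w_D=0$. Taking the coefficient of $w_i(z)$ gives
$$(c(z)L)_i+(c'(T_iz)L)_i=0\qquad\forall z\in Gx,\ i\le D-1.$$
Let $A,A'$ be the supports of $c,c'$. By (\ref{eqn:L2}), each $z\in A$ satisfies $T_iz\in A'$ for at least $D-k$ indices $i$. Likewise each $z\in A'$ satisfies $T_i^{-1}z\in A$ for at least $D-k$ indices. Together with Lemma \ref{lem:gap}(1), this gives
$$\tfrac34\max(\#A,\#A')\le\langle1_A,M1_{A'}\rangle_{\ell^2(Gx)}\le\rho\sqrt{\#A\cdot\#A'}.$$
So $A$ and $A'$ are both empty, a contradiction.
\end{proof}

We now prove the stable version of Theorem \ref{thm:easy}. Functions on $X$ take the place of constants.

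\begin{defn}
Let $(Z,m)$ be a probability space lying over $(X,\nu)$, with disintegration $m=\int m_x\,d\nu(x)$. For $n\le D$, the {\em spread} of a measurable map $f:Z\to K^n$ is
$$\spr(f)=\frac1D\iiint|f(z)-f(z')|\,dm_x(z)\,dm_x(z')\,d\nu(x).$$
\end{defn}

Note that $0\le\spr(f)\le1$, that deleting coordinates of $f$ cannot increase its spread, and that
\begin{eqnarray}\label{eqn:lip}
|\spr(f)-\spr(f')|\le2m(\{f\ne f'\}).
\end{eqnarray}

\begin{lem}\label{lem:spread}
Let $\nu$ be good and let $(Z,m)=(X\times B^G,\nu\times\kappa^G)$ for a standard probability space $(B,\kappa)$. Then every measurable $w:Z\to K^D$ satisfies
\begin{eqnarray}\label{eqn:spread}
\spr(Hw)\ge2\min(\spr(w),\delta).
\end{eqnarray}
\end{lem}

\begin{proof}
For $s\in[0,1]$ let $\kappa_s=(1-s)\kappa_\Delta+s(\kappa\times\kappa)$, where $\kappa_\Delta$ is the diagonal self-coupling of $\kappa$. Let $Z_s$ be the space $X\times(B\times B)^G$ with the measure $\nu\times\kappa_s^G$. Given $f:Z\to K^n$, define
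$$\partial f(x,\xi,\xi')=f(x,\xi)-f(x,\xi')$$
and let $\varphi_f(s)$ be the weight of $\partial f$ on $Z_s$. Thus $\varphi_f(0)=0$ and $\varphi_f(1)=\spr(f)$.

\medskip
\noindent{\bf Claim}. $\varphi_f$ is continuous and nondecreasing.

\begin{proof}[Proof of Claim]
Choose an orthonormal basis of $L^2(\kappa)$ containing the constant $1$ and form the product basis of $L^2(\kappa^G)$. For a Borel set $A\subset B^G$ write $1_A=\sum_{l\ge0}F_l$, where $F_l$ collects the terms with exactly $l$ non-constant factors. Then
$$\kappa_s^G(\{(\xi,\xi'):~\xi\in A,\ \xi'\in A\})=\sum_{l\ge0}(1-s)^l\|F_l\|_2^2.$$
This is continuous and nonincreasing in $s$. Summing over the level sets $A$ of $f_i(x,\cdot)$, we see that the same holds for the probability that $f_i(x,\xi)=f_i(x,\xi')$. The claim follows by summing over $i$ and integrating over $x$.
\end{proof}

The lift of $T_i$ to $Z_s$ applies the same group element $\gamma_{T_i}(x)$ to $\xi$ and to $\xi'$. Hence $H\partial w=\partial Hw$. By the claim there is an $s$ with $\varphi_w(s)=\min(\spr(w),\delta)$. Since $\nu$ is good, Lemma \ref{lem:code} applies to $\partial w$ on $Z_s$. So
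$$\spr(Hw)=\varphi_{Hw}(1)\ge\varphi_{Hw}(s)\ge2\varphi_w(s).$$
\end{proof}

\section{Proof of Theorem \ref{thm:family}}

We first construct an action for each $p\in[0,1/2]^\N$. Split a vector $v\in K^D$ as $v=(v^{\rm c},v^{\rm f},v_D)$. The {\em check part} $v^{\rm c}$ consists of the first $D/2$ coordinates and the {\em free part} $v^{\rm f}$ of the next $D/2-1$.

For $x\in X$, the bijection $g\mapsto gx$ turns the operator $H$ on the orbit $Gx$ into a continuous linear map $H_x:(K^D)^G\to(K^{D/2})^G$. With our convention for the shift, $H_{hx}(hw)=h(H_xw)$ for $h\in G$. Given a sequence $y=(y_j)_{j\in\N}$ in $K^G$, let $\Sol(x,y)$ be the set of all sequences $u=(u_j)_{j\in\N}$ in $(K^D)^G$ such that
$$u_j^{\rm c}=H_xu_{j+1}\quad\textrm{and}\quad(u_j)_D=y_j\qquad\forall j\in\N.$$

Fix $x$, $y$ and $n$. The values of
\begin{eqnarray}\label{eqn:free}
u_0^{\rm f},\ldots,u_n^{\rm f},u_n^{\rm c}
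\end{eqnarray}
determine $u_n,u_{n-1},\ldots,u_0$ in turn. Moreover these values can be prescribed arbitrarily, because Lemma \ref{lem:onto} allows us to choose $u_{n+1},u_{n+2},\ldots$ in turn. In particular $\Sol(x,y)$ is nonempty, so it is a coset of the compact group $\Sol(x,0)$. Let $\tau_{x,y}$ be the translate of Haar probability measure to this coset.

A continuous surjective homomorphism of compact groups preserves Haar measure. So under $\tau_{x,y}$ all coordinates of (\ref{eqn:free}), at all elements of $G$, are independent and uniform on $K$. This description also shows that $\tau_{x,y}$ depends on $(x,y)$ in a Borel way.

Now let
$$\Omega=X\times([0,1]^\N)^G\times\big((K^D)^G\big)^\N$$
with the diagonal action of $G$. We write its points as $z=(x,\zeta,u)$. Define $y^p(\zeta)$ by setting $y_j^p(\zeta)(g)=1$ if $\zeta_j(g)<p_j$ and $y_j^p(\zeta)(g)=0$ otherwise. Let $m_{p,x}$ be the law of $(x,\zeta,u)$ when $\zeta$ has the product Lebesgue law and, given $\zeta$, $u$ has law $\tau_{x,y^p(\zeta)}$. Then $g_*m_{p,x}=m_{p,gx}$. Set
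$$m_p=\int m_{p,x}\,d\mu(x),\qquad m_{p,\nu}=\int m_{p,x}\,d\nu(x).$$
The measure $m_p$ is $G$-invariant, and $m_{p,\nu}$ is invariant under the $T_i$ for every good $\nu$.

Finally, let $U_j(x,\zeta,u)=u_j(e)$ and let $Y_j$ be the last coordinate of $U_j$. Since $U_j(gz)=u_j(g)$, almost every $z$ satisfies
\begin{eqnarray}\label{eqn:tower}
U_j^{\rm c}(z)=(HU_{j+1})(z)\qquad\forall j\in\N.
\end{eqnarray}
Under each $m_{p,x}$, the observable $Y_j$ equals $1$ with probability $p_j$ and equals $0$ otherwise.

\begin{lem}\label{lem:limit}
The action on $(\Omega,m_p)$ is an inverse limit of copies of $a\times\beta$. If $\nu$ is good then (\ref{eqn:spread}) holds on $(\Omega,m_{p,\nu})$ for every measurable $w:\Omega\to K^D$.
\end{lem}

\begin{proof}
Let $\cF_n$ be the sigma-algebra generated by $x,\zeta,u_0,\ldots,u_n$. These sigma-algebras are invariant and increasing, and together they generate the Borel sets. Modulo null sets, $\cF_n$ is generated by $x$, $\zeta$ and (\ref{eqn:free}). So the corresponding factor is $X\times B_n^G$ with a product measure, where $B_n$ is the product of $[0,1]^\N$ with a finite uniform probability space. As $B_n$ is standard and non-atomic, the first statement follows.

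The same description holds for $m_{p,\nu}$, with $\nu$ in place of $\mu$. So Lemma \ref{lem:spread} gives (\ref{eqn:spread}) for $\cF_n$-measurable maps. Any $w$ is a limit in measure of such maps $w^{(n)}$. Then $Hw^{(n)}\to Hw$ in measure, since the $T_i$ preserve $m_{p,\nu}$. By (\ref{eqn:lip}) the inequality passes to the limit.
\end{proof}

The next lemma shows that a sufficiently small change of parameter does not change the action.

\begin{lem}\label{lem:conjugate}
If $\sum_j(D+1)^j|p_j-q_j|<\infty$ then the actions on $(\Omega,m_p)$ and $(\Omega,m_q)$ are conjugate.
\end{lem}

\begin{proof}
Consider $K^D$-valued functions of $(x,\zeta)$. For such a function $w$, let $\Phi w$ have check part $Hw$ and all other coordinates zero. The value of $\Phi w$ at a point depends linearly on the values of $w$ at that point and at its $D$ preimages under the $T_i$. So the measure of $\{\Phi w\ne0\}$ is at most $D+1$ times the measure of $\{w\ne0\}$.

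Let $\Delta_j(x,\zeta)=\big(0,\ldots,0,\,y_j^q(\zeta)(e)-y_j^p(\zeta)(e)\big)$. It is nonzero with probability $|p_j-q_j|$. By the Borel--Cantelli lemma, the sum
$$d_j=\sum_{l\ge j}\Phi^{l-j}\Delta_l$$
has only finitely many nonzero terms at almost every point. It satisfies $d_j=\Delta_j+\Phi d_{j+1}$. Hence the sequence $d(x,\zeta)$ defined by $d(x,\zeta)_j(g)=d_j(gx,g\zeta)$ lies in $\Sol(x,y^q(\zeta)-y^p(\zeta))$ almost surely.

Translation by $d(x,\zeta)$ therefore carries $\tau_{x,y^p(\zeta)}$ to $\tau_{x,y^q(\zeta)}$. Since $d$ is equivariant, $(x,\zeta,u)\mapsto(x,\zeta,u+d(x,\zeta))$ is a conjugacy.
\end{proof}

In the other direction, a map that nearly preserves $U_0$ and the $T_i$ constrains all of the parameters at once. The point is that the error term below is independent of $j$.

\begin{lem}\label{lem:rigid}
Let $\theta:\Omega\to\Omega$ be a Borel map and $E\subset\Omega$ a Borel set. Suppose that for every $z\in E$,
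\begin{itemize}
\item both $z$ and $\theta z$ satisfy (\ref{eqn:tower});
\item $U_0(\theta z)=U_0(z)$;
\item $\theta T_i^{-1}z=T_i^{-1}\theta z$ for $1\le i\le D$.
\end{itemize}
Then for every $p\in[0,1/2]^\N$ and every $j\in\N$,
$$p_j\le2m_p(\{Y_j\circ\theta\ne0\})+2^{11}D\,m_p(\Omega\setminus E).$$
\end{lem}

\begin{proof}
Let $w^{(j)}=U_j-U_j\circ\theta$. By the third hypothesis, $H(U_{j+1}\circ\theta)=(HU_{j+1})\circ\theta$ on $E$. So on $E$ we have
\begin{eqnarray}\label{eqn:difference}
w^{(0)}=0,\qquad Hw^{(j+1)}=(w^{(j)})^{\rm c}\quad\forall j\in\N.
\end{eqnarray}
For good $\nu$, let $\epsilon_\nu=m_{p,\nu}(\Omega\setminus E)$ and let $\spr_\nu$ denote spread with respect to $m_{p,\nu}$.

\medskip
\noindent{\bf Claim}. $\spr_\nu(w^{(j)})\le2^{11}\epsilon_\nu$ for all $j$.

\begin{proof}[Proof of Claim]
Spread is at most $1$, so we may assume $\epsilon_\nu\le2^{-11}=\delta/4$. In this case we show by induction that $\spr_\nu(w^{(j)})\le2\epsilon_\nu$. For $j=0$ this follows from (\ref{eqn:lip}) and (\ref{eqn:difference}). If it holds for $j$, then Lemma \ref{lem:limit}, (\ref{eqn:lip}) and (\ref{eqn:difference}) give
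$$2\min\big(\spr_\nu(w^{(j+1)}),\delta\big)\le\spr_\nu(Hw^{(j+1)})\le\spr_\nu(w^{(j)})+2\epsilon_\nu\le4\epsilon_\nu.$$
Since $2\epsilon_\nu<\delta$, this forces $\spr_\nu(w^{(j+1)})\le2\epsilon_\nu$.
\end{proof}

Let $(z,z')$ have law $\int m_{p,x}\times m_{p,x}\,d\mu(x)$. Integrating the claim over $\omega$ shows that $w^{(j)}(z)\ne w^{(j)}(z')$ with probability at most $2^{11}D\,m_p(\Omega\setminus E)$. On the other hand, $Y_j(z)\ne Y_j(z')$ with probability $2p_j(1-p_j)\ge p_j$. When this happens, either $w^{(j)}(z)\ne w^{(j)}(z')$ or one of $Y_j(\theta z)$, $Y_j(\theta z')$ is nonzero. The lemma follows from the union bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
For $t\in\R^\N$ let $p_j(t)$ be the distance from $(D+1)^{-j}t_j$ to $\Z$. We abbreviate $m_{p(t)}$ to $m_t$. Put
$$\Theta=\prod_{j\in\N}\{0,(D+1)^j/2\}.$$

The action $b_t$ is the action on $(\Omega,m_t)$, transported to $(X,\mu)$ as follows. The measures $m_t$ are non-atomic and depend on $t$ in a Borel way. Identify $\Omega$ with $[0,1]$ by a Borel isomorphism, and identify $(X,\mu)$ with $([0,1],\lambda)$. The distribution function $F_t$ of $m_t$ is then a measure space isomorphism $(\Omega,m_t)\to(X,\mu)$, and $F_t(z)$ is jointly Borel in $(t,z)$. Let $b_t(g)=F_t\,g\,F_t^{-1}$. For Borel sets $A,A'\subset X$, the function
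$$t\mapsto\mu(A\cap b_t(g)A')=m_t(F_t^{-1}A\cap gF_t^{-1}A')$$
is Borel. So $t\mapsto b_t$ is Borel.

Statement (1) is contained in Lemma \ref{lem:limit}. Statement (2) follows from Lemma \ref{lem:conjugate}, because $(D+1)^j|p_j(t)-p_j(t')|\le|t_j-t'_j|$.

To prove (3), fix $(V,\eta,\cR)$ and let $I$ be the set of $t$ such that $b_t$ almost embeds into $\cR$. By the Feldman--Moore theorem \cite{FM77}, $\cR$ is the orbit relation of a Borel action of a countable group $\Gamma$. Set $\epsilon=2^{-15}/D$.

Let $t\in I$. Off a subset of $X$ of measure less than $\epsilon/2$, all the maps $\gamma_{T_i^{-1}}$ take values in one finite subset of $G$. So we can choose
\begin{itemize}
\item an invariant $m_t$-conull Borel set $\Omega_t$ on which (\ref{eqn:tower}) holds;
\item a Borel injection $\psi_t:\Omega_t\to V$ with $(\psi_t)_*m_t\ll\eta$;
\item a Borel set $N_t\subset\Omega_t$ with $m_t(N_t)<\epsilon$, outside of which $\psi_t(T_i^{-1}z)\in\Gamma\psi_t(z)$ for all $i$.
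\end{itemize}
Let $\cA$ be the countable set $(K^D\times\Gamma^D)\cup\{*\}$. Define $c_t:\Omega_t\to\cA$ by $c_t(z)=*$ for $z\in N_t$, and otherwise by
$$c_t(z)=(U_0(z),h_1,\ldots,h_D),$$
where $h_i$ is the first element of $\Gamma$, in a fixed enumeration, with $h_i\psi_t(z)=\psi_t(T_i^{-1}z)$.

Let $\sigma_t$ be the image of $m_t$ under $(\psi_t,c_t):\Omega_t\to V\times\cA$. It has a density with respect to the product of $\eta$ with counting measure, and $L^1(V\times\cA)$ is separable. So $I$ is a countable union of sets $I_n$ such that
\begin{eqnarray}\label{eqn:close}
|\sigma_t(A)-\sigma_{t'}(A)|<\epsilon
\end{eqnarray}
for all $t,t'\in I_n$ and all Borel sets $A\subset V\times\cA$.

\medskip
\noindent{\bf Claim}. If $t,t'\in I_n$ then $p_j(t)\le2p_j(t')+1/4$ for all $j$.

\begin{proof}[Proof of Claim]
Recall that injective Borel images of Borel sets are Borel. Define $\theta z=\psi_{t'}^{-1}\psi_t(z)$ wherever this makes sense, and $\theta z=z$ elsewhere. Let
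$$E=\big\{z\in\Omega_t\setminus N_t:~(\psi_t(z),c_t(z))\in(\psi_{t'},c_{t'})(\Omega_{t'})\big\}.$$
The set $(\psi_{t'},c_{t'})(\Omega_{t'})$ has full $\sigma_{t'}$-measure. So (\ref{eqn:close}) gives $m_t(E)>1-2\epsilon$.

Let $z\in E$. Then $\theta z\in\Omega_{t'}$ and $c_{t'}(\theta z)=c_t(z)\ne*$. Thus $U_0(\theta z)=U_0(z)$ and, with $h_i$ the common entries of these labels,
$$\psi_t(T_i^{-1}z)=h_i\psi_t(z)=h_i\psi_{t'}(\theta z)=\psi_{t'}(T_i^{-1}\theta z).$$
This says that $\theta T_i^{-1}z=T_i^{-1}\theta z$. So $\theta$ and $E$ satisfy the hypotheses of Lemma \ref{lem:rigid}.

Next apply (\ref{eqn:close}) to the set $\psi_{t'}(\Omega_{t'}\cap\{Y_j=0\})\times\cA$, which has $\sigma_{t'}$-measure $1-p_j(t')$. We obtain $m_t(\{Y_j\circ\theta\ne0\})\le p_j(t')+\epsilon$. By Lemma \ref{lem:rigid},
$$p_j(t)\le2p_j(t')+2\epsilon+2^{12}D\epsilon\le2p_j(t')+1/4.$$
\end{proof}

For distinct $t,t'\in\Theta$ there is a $j$ with $\{p_j(t),p_j(t')\}=\{0,1/2\}$. By the claim, each $I_n$ contains at most one point of $\Theta$. So $I\cap\Theta$ is countable.

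Finally, let $O\subset\R^\N$ be a nonempty basic open set and let $j$ be a coordinate that $O$ does not restrict. The open sets $O\cap\{p_j>0.45\}$ and $O\cap\{p_j<0.1\}$ are nonempty, and by the claim $I_n$ misses at least one of them. Hence each $I_n$ is nowhere dense, and $I$ is meager.
\end{proof}

\end{document}
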